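\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\runtitle}[1]{\medskip\noindent\textbf{\boldmath #1}}
\newcommand{\JS}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\BKP}{\mathcal{BKP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\peak}{\mathrm{peak}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Short Proof of the Polylogarithmic Competitive Ratio\\
for Non-preemptive Smart Grid Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online demand response in a smart grid. Each request draws a fixed
power for a fixed duration, without interruption, between its release time and
its deadline. A timeslot with load $\ell$ costs $\ell^\alpha$. The main theorem
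of Liu, Liu and Wong gives an online algorithm with competitive ratio
$(36\lceil\log K\rceil)^\alpha(8(e+e^2)^\alpha+1)$, where $K$ is the longest
duration divided by the shortest. We give a short, self-contained proof that
this ratio is achievable, and lower it to
$36^\alpha(\lceil\log K\rceil+1)^{\alpha-1}$ for every $\alpha>1$. Our algorithm
is a discrete form of the speed scaling rule qOA. Its analysis rests on one
piecewise linear potential and uses no earlier scheduling result. The same
schedule is also $O(1+\log K)$-competitive for the peak load.
\end{abstract}

\section{Introduction}

We consider a scheduling model for demand response in a smart
grid~\cite{KT,LLW}. A request, or \emph{job}, has a power requirement (its
\emph{height}), a duration (its \emph{width}), and an interval within which it
must run without interruption. The operator learns of jobs over time and chooses
when to start them. The cost to be minimized is the sum, over all timeslots, of
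the $\alpha$-th power of the load, where $\alpha>1$.

\runtitle{Previous work.}
Liu, Liu and Wong~\cite{LLW} were the first to handle arbitrary widths and
heights online. Their main theorem gives the competitive ratio
\begin{equation}\label{eq:LLW}
 (36\lceil\log K\rceil)^\alpha\cdot\bigl(8(e+e^2)^\alpha+1\bigr),
\end{equation}
where $K$ is the largest width divided by the smallest. (When $K=1$ we read
$\lceil\log K\rceil$ in~\eqref{eq:LLW} as $1$.) The proof passes from arbitrary
to uniform to unit width, through two transformations of job sets and four
transformations of schedules. At unit width it simulates the speed scaling
algorithm $\BKP$ of Bansal, Kimbrel and Pruhs~\cite{BKP}, modified to keep its
speed constant within a timeslot. The competitive ratio of $\BKP$ is then quoted
from~\cite{BKP}.

Chau, Feng and Thang~\cite{CFT} later obtained the ratio $O(\alpha)^\alpha$,
independent of $K$. Such a bound follows from a short analysis of the greedy
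algorithm, which commits each arriving job to its cheapest start time; see
Thang~\cite{Thang} and, for load balancing, Awerbuch et al.~\cite{AAG}. For fixed
$\alpha$ and large $K$ this is better than~\eqref{eq:LLW}. It does not
imply~\eqref{eq:LLW}, however, and the greedy algorithm in fact
violates~\eqref{eq:LLW} when $\alpha$ is large compared with $\log K$
(Observation~\ref{obs:greedy}).

The closest work to ours in technique is that of Bansal, Chan, Katz and
Pruhs~\cite{BCKP} on preemptive speed scaling. Their algorithm qOA runs at $q$
times the maximum density of the unfinished work; the case $q=1$ is due to Yao,
Demers and Shenker~\cite{YDS}. They prove a ratio of $O(4^\alpha)$ for
$q=2-1/\alpha$, using a potential built from $\alpha$-th powers of the densities
by which the algorithm lags behind the optimum.

\runtitle{Our contribution.}
We prove that a deterministic online algorithm attains~\eqref{eq:LLW}, and indeed
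a smaller ratio, for all $\alpha>1$ and all $K$ (Theorem~\ref{thm:general} and
Table~\ref{tab:summary}). The proof transforms no job or schedule, simulates no
other algorithm, and needs no property of an optimal schedule beyond feasibility.

Technically, we compare the algorithm with an arbitrary schedule one threshold at
a time. The total amount by which the algorithm's density exceeds $2\lambda$ is
at most the total amount by which the other schedule exceeds $\lambda$
(Lemma~\ref{lm:threshold}). This statement does not involve $\alpha$, and its
proof has two short cases. The rest is an integration over $\lambda$ and the
triangle inequality.

Several ingredients are borrowed. From~\cite{LLW} we keep the width classes (see
also Saha~\cite{Saha}), the distinction between tight and loose jobs, the
comparison of loads at a few shifted timeslots, and the charging of an overshoot
to a single job. The rule for loose jobs is qOA with $q=2$, and our potential is
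a single-threshold relative of the one in~\cite{BCKP}. Passing from thresholds to
convex functions is the classical majorization argument~\cite{HLP}.

Our algorithm is thus not the one in~\cite{LLW}, and it is the achievability
of~\eqref{eq:LLW} that we reprove. To cover every $\alpha>1$ some change is
necessary, because the $\BKP$-based algorithm exceeds~\eqref{eq:LLW} when
$\alpha$ is very close to $1$ (Observation~\ref{obs:bkp}).

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Source} & \textbf{Rule} & \textbf{Ratio}\\ \hline\hline
\cite{LLW} & simulate $\BKP$ &
 $(36\lceil\log K\rceil)^\alpha(8(e+e^2)^\alpha+1)$\\ \hline
\cite{CFT,Thang} & greedy & $O(\alpha)^\alpha$\\ \hline
Theorem~\ref{thm:general} & twice the density &
 $36^\alpha(\lceil\log K\rceil+1)^{\alpha-1}$\\ \hline
\end{tabular}
\caption{Competitive ratios for arbitrary widths and heights.}
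\label{tab:summary}
\end{table}

\runtitle{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. The whole proof is in
Section~\ref{sec:similar}, which treats widths within a factor of two, and
Section~\ref{sec:general}, which treats arbitrary widths.
Section~\ref{sec:earlier} verifies the two remarks on earlier algorithms and is
not used in the proof. Section~\ref{sec:conclusion} concludes.

\section{Definitions and preliminaries}\label{sec:prelim}

\runtitle{The input.}
Timeslot $t$ is the interval $[t,t+1)$, for an integer $t\ge0$. An instance is a
finite set $\JS$ of jobs. A job $J$ has an integer release time $r(J)\ge0$, an
integer width $w(J)\ge1$, an integer deadline $d(J)\ge r(J)+w(J)$, and a height
$h(J)>0$. We put $K=w_{\max}/w_{\min}$, where $w_{\max}$ and $w_{\min}$ are the
largest and smallest widths. Logarithms are to base $2$.

\runtitle{Feasible schedule.}
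A feasible schedule $S$ starts each job $J$ at an integer time in
$[r(J),d(J)-w(J)]$ and runs it for $w(J)$ consecutive timeslots. The load
$\ell(S,t)$ is the total height running in timeslot $t$, and
$\cost(S)=\sum_t\ell(S,t)^\alpha$.

\runtitle{Online algorithms.}
An online algorithm learns of $J$ at time $r(J)$ and cannot undo a start. It is
$c$-competitive if, on every instance, its cost is at most $c\cdot\cost(S)$ for
every feasible schedule $S$.

\runtitle{Norms.}
We write $z^+=\max\{z,0\}$. For a nonnegative sequence $z$, let
$\norm{z}=(\sum_i z_i^\alpha)^{1/\alpha}$, and for a schedule let
$\norm{S}=\cost(S)^{1/\alpha}$ be the norm of its load. Besides the triangle
inequality, we use that nonnegative numbers $z_1,\dots,z_L$ satisfy
\begin{equation}\label{eq:power}
 \sum_p z_p^\alpha\;\le\;\Bigl(\sum_p z_p\Bigr)^{\alpha}
 \;\le\;L^{\alpha-1}\sum_p z_p^\alpha .
\end{equation}

\section{Online algorithm for jobs of similar width}\label{sec:similar}

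Throughout this section $W$ is a positive integer and every job has
$W\le w(J)<2W$. We call $[iW,(i+1)W)$ \emph{block} $i$. Every feasible schedule
starts $J$ in one of the blocks $a(J),\dots,b(J)$, where
\[
 a(J)=\lfloor r(J)/W\rfloor,\qquad b(J)=\lfloor (d(J)-w(J))/W\rfloor .
\]
A job is \emph{tight} if $a(J)=b(J)$, and \emph{loose} otherwise. If
$a(J)<i\le b(J)$, then $r(J)<iW\le d(J)-w(J)$, so $iW$ is a feasible start time
for $J$.

\subsection{The online algorithm}

\runtitle{Algorithm $\Q_W$.}
A tight job starts when it is released. Loose jobs start in \emph{steps}
$i=0,1,\dots$, and step $i$ takes place at time $iW$. A loose job is
\emph{waiting} at step $i$ if $a(J)<i$ and it has not started earlier. For an
integer $u\ge i$, let $R_i(u)$ be the total height of the waiting jobs with
$b(J)<u$. Define the \emph{density}
\[
 \rho_i=\max_{u>i}\frac{R_i(u)}{u-i}.
\]
Step $i$ starts waiting jobs in nondecreasing order of $b(J)$. It stops as soon
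as it has started total height at least $2\rho_i$, or no waiting job is left.

\medskip
The algorithm is online, since waiting jobs have already been released. Let
$R'_i(u)$ be the part of $R_i(u)$ that step $i$ leaves unstarted. The jobs
counted in $R_i(u)$ come first in the order, so either all of them start or
height at least $2\rho_i$ of them does. Hence
\begin{equation}\label{eq:left}
 R'_i(u)\le\bigl(R_i(u)-2\rho_i\bigr)^+ .
\end{equation}

\begin{observation}\label{obs:feasible}
The schedule of $\Q_W$ is feasible, and $R_i(i)=0$ for all $i$.
\end{observation}

\begin{proof}
Since $R_i(i+1)\le\rho_i$, inequality~\eqref{eq:left} gives $R'_i(i+1)=0$. Thus
step $i$ starts every waiting job with $b(J)\le i$, and each loose job starts in
a step $i$ with $a(J)<i\le b(J)$. Both claims follow.
\end{proof}

\subsection{Analysis}

Fix any feasible schedule $S$. Let $x_i$ and $y_i$ be the total height of the
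jobs started in block $i$ by $\Q_W$ and by $S$, respectively, with $x_i=0$ for
$i<0$. We first compare $\rho$ with $y$, then $x$ with $y$, and finally the two
costs.

\begin{lemma}\label{lm:threshold}
For every $\lambda>0$, we have
$\sum_i(\rho_i-2\lambda)^+\le\sum_i(y_i-\lambda)^+$.
\end{lemma}

\begin{proof}
If $S$ starts $J$ in block $c$, call $h(J)\cdot\min\{1,\lambda/y_c\}$ the
\emph{base} of $J$, and call the rest of its height its \emph{excess}. The bases
of the jobs that $S$ starts in any one block sum to at most $\lambda$. The
excesses of all jobs sum to $\sum_c(y_c-\lambda)^+$.

Let $E_i$ be the total excess of the loose jobs with $a(J)=i$. For $u\ge i$, let
$G_i(u)$ be the total base of the loose jobs with $a(J)\ge i$ and $b(J)<u$. As
$S$ starts these jobs in blocks $i,\dots,u-1$, we have $G_i(u)\le\lambda(u-i)$.
Define the potential
\[
 \Phi_i=\max_{u\ge i}\,\bigl\{R_i(u)+G_i(u)-2\lambda(u-i)\bigr\}.
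\]
The term $u=i$ is zero by Observation~\ref{obs:feasible}, and $\Phi_0=0$ because
no job is waiting at step $0$. If $\rho_i>2\lambda$, the $u$ that attains
$\rho_i$ gives a term of at least $(\rho_i-2\lambda)(u-i)$. So in all cases
\begin{equation}\label{eq:floor}
 \Phi_i\ge(\rho_i-2\lambda)^+ .
\end{equation}
We claim that
\begin{equation}\label{eq:step}
 \Phi_{i+1}\le\Phi_i-(\rho_i-2\lambda)^+ +E_i .
\end{equation}
Summing~\eqref{eq:step} over $i$ gives
$\sum_i(\rho_i-2\lambda)^+\le\sum_iE_i$, which proves the lemma.

To prove the claim we bound each term of $\Phi_{i+1}$. The term $u=i+1$ is zero,
so~\eqref{eq:floor} covers it. Now let $n=u-i\ge2$. Between steps $i$ and $i+1$,
the loose jobs with $a(J)=i$ and $b(J)<u$ move from $G$, which counts their base,
to $R$, which counts their whole height. The term of $\Phi_{i+1}$ at $u$ is
therefore at most $D+E_i$, where
\[
 D=R'_i(u)+G_i(u)-2\lambda(n-1).
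\]
It remains to show that $D\le\Phi_i-(\rho_i-2\lambda)^+$.

\emph{Case 1: $R'_i(u)\le\lambda(n-2)$.} Then
$D\le\lambda(n-2)+\lambda n-2\lambda(n-1)=0$, and~\eqref{eq:floor} applies.

\emph{Case 2: $R'_i(u)>\lambda(n-2)$.} Then $R'_i(u)$ is positive,
so~\eqref{eq:left} and $R_i(u)\le\rho_in$ give
\[
 \lambda(n-2)<R'_i(u)\le R_i(u)-2\rho_i\le\rho_i(n-2).
\]
This forces $\rho_i>\lambda$, and hence
\[
 D\le\bigl(R_i(u)+G_i(u)-2\lambda n\bigr)-2(\rho_i-\lambda)
  \le\Phi_i-(\rho_i-2\lambda)^+ .\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:starts}
$\norm{x}\le6\norm{y}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lm:threshold} implies
$\sum_i(\rho_i/2-\lambda)^+\le\sum_i(y_i-\lambda)^+$ for all $\lambda>0$.
Integrating with the identity
\[
 z^\alpha=\alpha(\alpha-1)\int_0^\infty(z-\lambda)^+\lambda^{\alpha-2}\,d\lambda
 \qquad(z\ge0)
\]
gives $\norm{\rho}\le2\norm{y}$.

Let $m_i$ be the height of the last job started by step $i$, or $0$ if there is
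none. Different steps start different jobs, so
$\sum_i m_i^\alpha\le\sum_J h(J)^\alpha\le\sum_i y_i^\alpha$
by~\eqref{eq:power}. Step $i$ starts height at most $2\rho_i+m_i$. The tight jobs
that $\Q_W$ starts in block $i$ are also started there by $S$, so their height is
at most $y_i$. Thus $x_i\le2\rho_i+m_i+y_i$, and
$\norm{x}\le(4+1+1)\norm{y}$.
\end{proof}

\begin{theorem}\label{thm:similar}
If all widths lie in $[W,2W)$, then
$\cost(\Q_W(\JS))\le36^\alpha\cdot\cost(S)$ for every feasible schedule $S$.
\end{theorem}

\begin{proof}
Let $t$ be a timeslot in block $i$. Widths are less than $2W$, so a job running
at $t$ was started in block $i$, $i-1$ or $i-2$. Widths are at least $W$, so a
job started in block $i$ is running at $t$ if it started by time $t$, and at
$t+W$ otherwise. Therefore
\[
 \ell(\Q_W(\JS),t)\le x_i+x_{i-1}+x_{i-2},\qquad
 y_i\le\ell(S,t)+\ell(S,t+W).
\]
Take norms over $t$, noting that each block has $W$ timeslots. With
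Lemma~\ref{lm:starts} we get
\[
 \norm{\Q_W(\JS)}\le3W^{1/\alpha}\norm{x}\le18W^{1/\alpha}\norm{y}
 \le36\norm{S}.\qedhere
\]
\end{proof}

\section{Online algorithm for arbitrary widths}\label{sec:general}

\runtitle{Algorithm $\Q$.}
Let the class $\JS_p$ consist of the jobs with $2^p\le w(J)<2^{p+1}$. Run
$\Q_{2^p}$ on each class separately. This requires no knowledge of $K$ or
$\alpha$. The number $L$ of nonempty classes satisfies
\[
 L\le\lfloor\log w_{\max}\rfloor-\lfloor\log w_{\min}\rfloor+1
  \le\lceil\log K\rceil+1 .
\]

\begin{theorem}\label{thm:general}
For every $\alpha>1$, every job set $\JS$ and every feasible schedule $S$,
\[
 \cost(\Q(\JS))\le36^\alpha\,(\lceil\log K\rceil+1)^{\alpha-1}\cdot\cost(S).
\]
In particular, the competitive ratio of $\Q$ is at most~\eqref{eq:LLW}.
\end{theorem}

\begin{proof}
Let $S_p$ be the restriction of $S$ to $\JS_p$. Applying~\eqref{eq:power} in each
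timeslot, before and after Theorem~\ref{thm:similar}, we obtain
\[
 \cost(\Q(\JS))\le L^{\alpha-1}\sum_p\cost(\Q_{2^p}(\JS_p))
 \le36^\alpha L^{\alpha-1}\sum_p\cost(S_p)
 \le36^\alpha L^{\alpha-1}\cost(S).
\]
For the last assertion let $k=\max\{1,\lceil\log K\rceil\}$. The ratio is at most
$36^\alpha(2k)^{\alpha-1}\le(36k)^\alpha\,2^\alpha$, and
$2^\alpha<8(e+e^2)^\alpha+1$.
\end{proof}

\runtitle{Minimizing peak.}
Let $\peak(S)=\max_t\ell(S,t)$. The schedule $\Q(\JS)$ does not depend on
$\alpha$, so we may take $\alpha$-th roots in Theorem~\ref{thm:general} and let
$\alpha\to\infty$. This recovers, with a smaller constant, the peak load bound
of~\cite{LLW}, whose unit-height case is non-preemptive machine minimization.

\begin{corollary}
$\peak(\Q(\JS))\le36(\lceil\log K\rceil+1)\cdot\peak(S)$ for every feasible
schedule $S$.
\end{corollary}

\section{Lower bounds for the earlier algorithms}\label{sec:earlier}

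Both instances below have $K=1$. Appending one distant job of width $2$ and
height $1$ makes $K=2$ and adds only $2$ to each cost, so the comparison
with~\eqref{eq:LLW} does not depend on our convention for $K=1$.

\runtitle{The greedy algorithm.}
We use the halving adversary of Azar, Naor and Rom~\cite{ANR}; a version of it
also appears in~\cite{LLW}.

\begin{observation}\label{obs:greedy}
A deterministic algorithm that takes jobs one at a time in order of release, and
fixes each start time immediately, has ratio at least $(\alpha/4)^\alpha$ on jobs
of unit width and height. This exceeds~\eqref{eq:LLW} for large $\alpha$.
\end{observation}

\begin{proof}
Let $k=\lfloor\alpha\rfloor$ and $I_k=[0,2^k)$. In round $j=k,\dots,0$, present
$2^j$ unit jobs that must run in $I_j$. If $j\ge1$, then take $I_{j-1}$ to be a
half of $I_j$ with the larger total load. Each round raises the average load of
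the current interval by $1$, and halving does not lower it. The timeslot $I_0$
thus ends with load at least $k+1>\alpha$. Offline, place the jobs of round
$j\ge1$ two per timeslot in $I_j\setminus I_{j-1}$, and the last job in $I_0$.
This costs at most $2^k\cdot2^\alpha\le4^\alpha$.
\end{proof}

\runtitle{Simulating $\BKP$.}
The ratio proved in~\cite{BKP} is $2(\alpha/(\alpha-1))^\alpha e^\alpha$. It is
used in~\cite{LLW} in the form $8e^\alpha$, which follows from it only for
$\alpha\ge2$. The smaller exponents can be covered by the variant in~\cite{LLW}
that simulates the Average Rate algorithm of~\cite{YDS}, but not by $\BKP$.

\begin{observation}\label{obs:bkp}
On unit-width jobs, the ratio of the $\BKP$-based algorithm of~\cite{LLW} is
unbounded as $\alpha\to1$, whereas~\eqref{eq:LLW} stays bounded.
\end{observation}

\begin{proof}
On unit-width jobs with $d(J)-r(J)\ge2$, that algorithm starts jobs at time $t$
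until none is available or the load is at least $(1+e)$ times the speed of
$\BKP$. This speed is the maximum, over $t'>t$, of $1/(t'-t)$ times the total
height of the released jobs, finished or not, whose intervals lie in
$[et-(e-1)t',t')$.

Take an integer $M\ge1$, and let $T=\lceil2e^M\rceil$ and $\alpha=1+1/\ln T$.
Choose an integer $H$ with $H^{\alpha-1}\ge M$. At time $0$, release one job of
height $H$ with deadline $2$, and $HM$ jobs of height $1$ with deadline $HM+2$.
Running them one at a time costs $H^\alpha+HM\le2H^\alpha$.

For $t\ge2$, the choice $t'=et/(e-1)$ shows that the speed of $\BKP$ is at least
$H/t$. So before time $T$ the algorithm either runs all jobs, or runs total
height at least $\sum_{t=2}^{T-1}H/t\ge H\ln(T/2)$. In both cases it runs height
at least $HM$ within $T$ timeslots. By~\eqref{eq:power} its cost is at least
$(HM)^\alpha/T^{\alpha-1}\ge MH^\alpha/e$, so its ratio is at least $M/(2e)$.
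\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the polylogarithmic competitive ratio for non-preemptive smart
grid scheduling from a single threshold inequality, with a smaller bound and with
one schedule that serves all $\alpha>1$ and the peak load. We have not tried to
optimize the constant $36$. It would be interesting to have an equally simple
algorithm that, without knowing $\alpha$, matches both
Theorem~\ref{thm:general} and the $O(\alpha)^\alpha$ bound of the greedy
algorithm.

\end{document}
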